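\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Stratifying spaces of binary forms by the complete Hilbert function: a problem of Iarrobino}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PP}{\mathbf{P}}
\DeclareMathOperator{\Gr}{Grass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\st}[1]{\par\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\par\medskip\noindent{\bf Proof.} }
\newcommand{\fin}{\ \ $\square$\par}

\begin{document}
\maketitle

\section{Introduction}

This paper deals with the first of the open problems with which Iarrobino ends his study of ancestor ideals $[Ia1]$.

We start with the setting. Let $R=k[x,y]$, where $k$ is an algebraically closed field of any characteristic. Let $V\subset R_j$ be a space of forms of degree $j$, of dimension $d$, with $0<d\leq j$. For $s\geq 0$, we denote by $R_sV$ the span of the products, and we set
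$$R_{-s}V=\{f\in R_{j-s}\mid R_sf\subset V\}.$$
The {\it ancestor ideal} of $V$ is $\overline V=\bigoplus_{s\in\mathbf Z}R_sV$. We write $H_V$ for the Hilbert function of $R/\overline V$, and $\tau$ for the number of minimal generators of $\overline V$.

The spaces $R_{s_m}\cdots R_{s_1}V$ are said to be {\it related} to $V$. The list of their dimensions is the {\it complete Hilbert function} of $V$, introduced by Berman (cf. $[Be]$). The words of length one give $H_V$, and those of length two give the function
$$D_V(u,v)=\dim_kR_uR_vV.$$
In the Grassmannian $\Gr(d,R_j)$, let $\Gr_H$ be the locus where $H_V=H$, and let the {\it refined stratum} $\Gr_D$ be the locus where $D_V=D$. All strata are understood to be non-empty, and carry the reduced structure.

\bigskip
The strata $\Gr_H$ behave very well. Iarrobino proved that each of them is irreducible, computed its dimension, and showed that its closure is a union of strata, which is called the {\it frontier property} (cf. $[Ia1]$, Thms. 2.17, 2.24 and 2.32). He also showed that, once $\tau$ is fixed, the conditions imposed by $H$ below and above degree $j$ meet properly ($[Ia1]$, Cor. 2.18). These results were later applied to rational curves in $[Ia2]$ and $[CI]$.

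Iarrobino suggested that his theorems on dimension and closure might extend to finer strata, closer to the complete Hilbert function. In particular, he asked for the dimension and the closure of $\Gr_D$. We know of no earlier result on this problem. The nearest work we are aware of is that of Lin and Lysek $[LL]$, on the locally free locus of Quot schemes on $\PP^1$. It concerns one exact sequence of vector bundles, whereas $\Gr_D$ involves two interacting chains of them.

\bigskip
We will show that the suggested extension is false, both for $D$ and for the complete Hilbert function.

In Section 3 we prove the part which does extend. If $D(u,v)$ is prescribed only for $v\leq 0$, or only for $v\geq 0$, then the stratum is irreducible, and we give a formula for its dimension.

Section 4 contains the main result. For every $n\geq 1$ we exhibit a refined stratum in $\Gr(3n+3,R_{6n+2})$ which has irreducible components of each of the dimensions
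$$4n^2+6n+3i^2,\qquad i=0,1,\ldots,\lfloor n/2\rfloor .$$
Only the first of these is the dimension of a proper intersection of the two one-sided strata. We also show that the frontier property fails, already in $\Gr(6,R_8)$. The strata in these examples are strata of the complete Hilbert function, so prescribing the dimensions of further related spaces does not help.

In Section 5 we find the dimension and the number of components of every refined stratum with $\tau\leq 3$. For arbitrary $D$ we obtain a lower bound on the dimension of each component; we do not give a list of the components or of their closures.

\section{Preliminary results}

By a bundle we mean a vector bundle on $\PP^1=\mathrm{Proj}\,R$. Every bundle is a direct sum of line bundles, and its {\it type} is its isomorphism class. We write $\hom$ for $\dim_k\Hom$, so that
$$\hom\Big(\bigoplus_i\cO(s_i),\bigoplus_l\cO(t_l)\Big)=\sum_{i,l}\max\{t_l-s_i+1,0\}.$$
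Generators and relations of an ideal are always minimal ones. The first two statements below are standard, and are essentially in $[Ia1]$.

\st{Lemma 2.1.} A non-zero homogeneous ideal $J$ is the ancestor ideal of $J_m$ if and only if its generators have degree at most $m$ and its relations have degree at least $m+2$. In this case, the Hilbert function of $R/J$ and the degrees of the generators and relations determine each other.

\pf $J$ is the ancestor ideal of $J_m$ exactly when it has no generators above degree $m$ and $R/J$ has no socle below degree $m$. The socle in degree $t$ is $\mathrm{Tor}_2^R(R/J,k)_{t+2}$, which counts the relations of degree $t+2$. The last assertion holds because no generator has the same degree as a relation.\fin

\st{Definition-Remark 2.2.} By Lemma 2.1, the generators and the relations of $\overline V$ have degrees $j+1-a_i$ and $j+1+b_l$, where
$$a_1\geq\cdots\geq a_\tau\geq 1,\qquad 1\leq b_1\leq\cdots\leq b_{\tau-1}.$$
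Define
$$F=\bigoplus_i\cO(a_i),\qquad G=\bigoplus_l\cO(-b_l).$$
Let $g$ be the greatest common divisor of $V$, and $c=\deg g$. The resolution of $\overline V$, twisted by $j+1$, gives an exact sequence
$$0\longrightarrow G\stackrel{\varphi}{\longrightarrow}F\longrightarrow\cO(j+1-c)\longrightarrow 0.$$
We have $\sum a_i=d$ and $\sum b_l=j+1-c-d$. The data $(F,G,c)$ are equivalent to $H=H_V$.

Let $\cM\subset\Hom(G,F)$ be the open set of maps which are injective on every fiber. Take $\varphi\in\cM$ and $[g]\in\PP(R_c)$. By the Hilbert--Burch theorem and Lemma 2.1, the maximal minors of $\varphi$, multiplied by $g$, generate the ancestor ideal of a space in $\Gr_H$. This defines a surjective morphism
$$\pi:\cM\times\PP(R_c)\longrightarrow\Gr_H.$$

\st{Lemma 2.3.} The map $\pi$ is open, and its fibers are irreducible of dimension $\hom(F,F)+\hom(G,G)-1$. Hence
\begin{equation}\label{dimH}
\dim\Gr_H=c+1+\hom(G,F)-\hom(F,F)-\hom(G,G).
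\end{equation}
Moreover, $\pi^{-1}$ commutes with taking closures in $\Gr_H$. For every locally closed $S\subset\Gr_H$, it gives a bijection between the irreducible components of $S$ and those of $\pi^{-1}(S)$, which preserves codimension.

\pf Since minimal resolutions are unique up to isomorphism, the fibers are the orbits of the connected group $\Aut F\times\Aut G$. An element of the stabilizer of $\varphi$ acts on the cokernel by a scalar. After subtracting this scalar, we get an endomorphism of $F$ which factors through $G$, and $\Hom(F,G)=0$. So the stabilizer consists of the scalars.

To prove openness, it is enough to find a local section of $\pi$ through any given point. Each graded piece of $\overline V$ has constant dimension on $\Gr_H$, and so forms a vector bundle there. Extend the given generators of $\overline V$ to local sections of these bundles. They still generate at nearby points, since this has to be checked only in degrees at most $j$. Their syzygies then form a vector bundle in each degree, so the given relations extend as well. Near the given point the resulting matrix lies in $\cM$, and the generators are its signed maximal minors times a form of degree $c$. This is the required section.

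The remaining assertions hold for any open surjection whose fibers are irreducible of constant dimension.\fin

\bigskip
For $v\geq 0$, let us define the bundles
$$F^v=\bigoplus_{a_i>v}\cO(a_i),\qquad G_v=\bigoplus_{b_l\leq v}\cO(-b_l),$$
$$K_v=\ker(G\to F/F^v),\qquad Q_v=F/\varphi(G_v).$$
In particular, $K_0=G$ and $Q_0=F$. For a bundle $E$, let $\Gamma(E)$ be the free graded $R$-module $\bigoplus_mH^0(E(m-j-1))$.

\st{Proposition 2.4.} For $v\geq 0$, the ancestor ideals of $R_{-v}V$ and $R_vV$ have the minimal resolutions
$$0\to\Gamma(K_v)\to\Gamma(F^v)\qquad\text{and}\qquad 0\to\Gamma(G/G_v)\to\Gamma(Q_v),$$
respectively. Therefore, once $H$ is fixed, prescribing $D(u,-v)$ for all $u$ is equivalent to prescribing the type of $K_v$, and prescribing $D(u,v)$ for all $u$ is equivalent to prescribing the type of $Q_v$.

\pf Both $F^v$ and $Q_v$ map to $\cO(j+1-c)$, and from there, by $g$, to $\cO(j+1)$. The kernels are $K_v$ and $G/G_v$. So the two complexes resolve two ideals, $J'$ and $J''$.

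The ideal $J'$ is generated by the generators of $\overline V$ of degree at most $j-v$, whence $J'_{j-v}=R_{-v}V$. Its relations have degree at least $j+2$, because $K_v\subset G$.

The generators of $J''$ have degree at most $j$, because $Q_v$ is a quotient of $F$. Its relations have degree at least $j+v+2$. Since $H^1(G_v(v-1))=0$, the map $\Gamma(F)\to\Gamma(Q_v)$ is onto in degree $j+v$, whence $J''_{j+v}=R_vV$.

Now apply Lemma 2.1.\fin

\bigskip
Only finitely many types occur, and they are distinguished by the ranks of finitely many matrices depending linearly on $\varphi$. Hence all our strata are locally closed. The conditions do not involve $g$. By Lemma 2.3, we may therefore study a stratum through the corresponding subset of $\cM$.

Call an ancestor ideal {\it plain} if its relations all have the same degree, and so do its generators, except possibly for one generator of smallest degree. Every non-zero ancestor ideal with at most two generators is plain.

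\st{Lemma 2.5.} Suppose that, for each $v\in\mathbf Z$, the ancestor ideal of $R_vV$ is equal to $\overline V$, plain, or zero. Then the refined stratum of $V$ is a stratum of the complete Hilbert function. This is always the case when $\tau\leq 3$.

\pf Let $W$ be a space whose ancestor ideal is plain. For $W$, each of the bundles $F^v$ and $Q_v$ is either equal to $F$ or of rank at most 1. By Proposition 2.4, the ancestor ideal of $R_sW$ is $\overline W$, principal or zero, and its Hilbert function depends only on $H_W$ and on the degrees of $W$ and $R_sW$. By induction on the length of a word, $H_W$ determines the complete Hilbert function of $W$.

Now apply a word to $V$, one letter at a time. Up to and including the first step at which the ancestor ideal changes, every space obtained is a graded piece $R_vV$ of $\overline V$. The step at which the change occurs depends only on $H_V$. At that step the ancestor ideal is plain or zero, and its Hilbert function is given by $D_V$. So $D_V$ determines all the later dimensions. By Lemma 2.1, the hypothesis itself depends only on $D_V$, so this holds on the whole stratum.

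Finally, by Proposition 2.4, the number of generators drops whenever the ancestor ideal changes. This gives the last assertion.\fin

\section{Refined strata: the one-sided conditions}

Let $\Gr_D^-$ be the locus where $D_V(u,v)=D(u,v)$ for all $u$ and all $v\leq 0$. Define $\Gr_D^+$ in the same way, with $v\geq 0$. Both are contained in $\Gr_H$, and
$$\Gr_D=\Gr_D^-\cap\Gr_D^+.$$
Let $\alpha_v$ be the number of $a_i$'s equal to $v$, and $\beta_v$ the number of $b_l$'s equal to $v$.

\st{Theorem 3.1.} The strata $\Gr_D^-$ and $\Gr_D^+$ are irreducible. Their codimensions in $\Gr_H$ are, respectively,
$$\varepsilon^-=\sum_{v\geq 1}\Big(\alpha_v\hom(K_v,\cO(v))+\hom(K_v,K_v)-\hom(K_v,K_{v-1})\Big),$$
$$\varepsilon^+=\sum_{v\geq 1}\Big(\beta_v\hom(\cO(-v),Q_v)+\hom(Q_v,Q_v)-\hom(Q_{v-1},Q_v)\Big).$$

\bigskip
Since $\cM$ is smooth, the usual bound on the codimension of an intersection gives:

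\st{Corollary 3.2.} Every component of $\Gr_D$ has codimension at most $\varepsilon^-+\varepsilon^+$ in $\Gr_H$.

\st{Proof of Theorem 3.1.} Let $s=a_1$, and fix bundles $K_1,\ldots,K_s$ of the prescribed types. Consider the chains of subbundle inclusions
$$K_s\to\cdots\to K_1\to K_0=G$$
such that
\begin{equation}\label{van}
\Ext^1(G/K_v,\cO(v))=0\quad\text{for }v=1,\ldots,s.
\end{equation}
They form an open subset $X$ of the vector space $\bigoplus_v\Hom(K_v,K_{v-1})$.

The kernels attached to any $\varphi$ satisfy (\ref{van}). Indeed, $G/K_v$ is a subsheaf of $F/F^v$, so its summands have degree at most $v$.

Given a chain in $X$, consider the maps $\varphi:G\to F$ whose component in $\cO(v)^{\alpha_v}$ vanishes on $K_v$, for every $v$. By (\ref{van}), the restriction $\Hom(G,\cO(v))\to\Hom(K_v,\cO(v))$ is onto. Hence these maps form a vector bundle $Y$ over $X$, of rank
$$\hom(G,F)-\sum_v\alpha_v\hom(K_v,\cO(v)).$$
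Let $Y^\circ\subset Y$ be the open subset where $\varphi\in\cM$ and each induced map $G/K_v\to F/F^v$ is an injection of sheaves. Then $Y^\circ$ is irreducible, and by Proposition 2.4 its image in $\cM$ is exactly the set corresponding to $\Gr_D^-$. The fibers are the orbits of $\prod_{v=1}^s\Aut K_v$, which acts freely. Thus the image is irreducible, of dimension
$$\hom(G,F)+\sum_{v=1}^s\Big(\hom(K_v,K_{v-1})-\alpha_v\hom(K_v,\cO(v))-\hom(K_v,K_v)\Big).$$
This proves the assertion on $\Gr_D^-$.

For $\Gr_D^+$, notice that $Q_v^*$ is the kernel of $F^*\to G_v^*=\bigoplus_{w\leq v}\cO(w)^{\beta_w}$. The only property of $\cM$ that we used is that it is open. So the same argument applies to the transpose of $\varphi$, with $Q_v^*$ in place of $K_v$, and it gives $\varepsilon^+$.\fin

\section{Refined strata: cases of failure}

We now show that the two one-sided strata may meet very badly. All the examples come from the following family.

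\st{Definition-Remark 4.1.} For $n\geq 1$, let $c=0$ and
$$F=\cO(3)\oplus\cO(2)^n\oplus\cO(1)^n,\qquad G=\cO(-1)^n\oplus\cO(-2)^n.$$
Then $d=3n+3$ and $j=6n+2$. By (\ref{dimH}),
$$\dim\Gr_H=1+(16n^2+11n)-(4n^2+5n+1)-4n^2=8n^2+6n.$$
Write
$$\varphi=\begin{pmatrix}r&r'\\A&E\\B&C\end{pmatrix},\qquad M=\begin{pmatrix}A&E\\B&C\end{pmatrix}.$$
Here $A,B,C,E$ are $n\times n$ matrices of forms of degrees $3,2,3,4$, and $r,r'$ are rows of forms of degrees $4,5$. For $\varphi\in\cM$, the form $\det M$ is a minimal generator of $\overline V$, so it is non-zero.

For $v\geq 2$ we have $K_v=0$ and $Q_v=\cO(j+1)$. Hence a refined stratum is given by the types of $K_1$ and $Q_1$. Define $S_n$ by
$$K_1\cong\cO(-2)^n,\qquad Q_1\cong\cO(2n+3)\oplus\cO(2)^n.$$
By Proposition 2.4, for $V\in S_n$ the ancestor ideals of $R_{-1}V$ and $R_1V$ are plain, and those of $R_vV$ with $|v|\geq 2$ are principal or zero. So, by Lemma 2.5, {\it $S_n$ is a stratum of the complete Hilbert function.}

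The set $\widetilde S_n\subset\cM$ corresponding to $S_n$ is also defined by the symmetric conditions
\begin{equation}\label{sym}
\ker(B\ \ C)\cong\cO(-2)^n,\qquad\ker(B^t\ \ A^t)\cong\cO(-2)^n,
\end{equation}
where both matrices are regarded as maps $G\to\cO(1)^n$.

To see this, let $N$ be the second kernel. It has rank $n$, because $\det M\neq 0$, and it is the kernel of the projection $Q_1^*\to\cO(-3)$. If $N\cong\cO(-2)^n$, then $Q_1^*/N$ is a line bundle of degree $-2n-3$, and the extension splits. Conversely, let $Q_1$ have the stated type. The summand $\cO(-2)^n$ of $Q_1^*$ maps to zero in $\cO(-3)$, and being a subbundle of rank $n$, it equals $N$.

\st{Example 4.2.} The frontier property fails for $n=1$, that is, in $\Gr(6,R_8)$.

In this case $A,B,C$ are forms, and (\ref{sym}) says that $B$ is non-zero and divides both $A$ and $C$. On the other hand, the condition $B=0$ is equivalent to $K_1\cong\cO(-1)$, and it implies $Q_1\cong\cO(6)\oplus\cO(1)$. So it defines an irreducible refined stratum $T$. By Lemma 2.5, $T$ is also a stratum of the complete Hilbert function.

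Consider the matrices
$$\varphi_t=\begin{pmatrix}y^4&0\\x^3&y^4\\tx^2&x^3\end{pmatrix}.$$
They lie in $\cM$ for all $t\in k$, and give the spaces
$$V_t=(x^6-tx^2y^4,\ x^3y^4,\ y^8)_8.$$
We have $V_t\in S_1$ for $t\neq 0$, and $V_0\in T$. Thus the closure of $S_1$ meets $T$.

However, the resultant of $A$ and $C$ vanishes on the closure of $\widetilde S_1$, and it does not vanish at a general matrix with $B=0$. By Lemma 2.3, the closure of $S_1$ does not contain $T$. Therefore it is not a union of strata, nor even a union of components of strata.

\bigskip
For larger $n$, the stratum itself splits into components of different dimensions. We will tell them apart by a familiar device, used for instance for level algebras in $[BI]$: a family which is more special, but has larger dimension, gives a new component.

\st{Theorem 4.3.} For each $i=0,1,\ldots,\lfloor n/2\rfloor$, the stratum $S_n$ has an irreducible component of dimension $4n^2+6n+3i^2$. In particular, the components of a single stratum of the complete Hilbert function can have arbitrarily many different dimensions.

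\pf The space $H^0(G(2))$ has dimension $3n$, and its subspace $W=H^0(G_1(2))$ has dimension $2n$. For a subspace $U\subset H^0(G(2))$, write $U(-2)=U\otimes\cO(-2)$. Let $\Omega$ be the open subset of $\Gr(n,H^0(G(2)))$ where $U(-2)\to G$ is a subbundle inclusion whose quotient has no summand of positive degree. Set
$$\Omega_i=\{U\in\Omega\mid\dim(U\cap W)=i\}.$$
If it is non-empty, $\Omega_i$ is open in a Schubert variety. So it is irreducible, of dimension
$$i(2n-i)+2n(n-i)=2n^2-i^2.$$

Let $U\in\Omega_i$, and put $U_0=U\cap W$ and $P_U=G_1/U_0(-2)$. The map from $(U/U_0)(-2)$ to $G/G_1=\cO(-2)^n$ is given by an injective constant matrix. Hence we have an exact sequence
\begin{equation}\label{seq}
0\to P_U\to G/U(-2)\to\cO(-2)^i\to 0.
\end{equation}
Thus $P_U$ is a bundle of rank $n-i$ and degree $2i-n$. Its summands have degree at most 0, by (\ref{seq}), and at least $-1$, because it is a quotient of $G_1$. It follows that $2i\leq n$ and
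\begin{equation}\label{P}
P_U\cong\cO^i\oplus\cO(-1)^{n-2i}.
\end{equation}

For $\varphi\in\widetilde S_n$, the two kernels in (\ref{sym}) are of the form $U(-2)$ and $U'(-2)$. The spaces $U$ and $U'$ are kernels of linear maps of constant rank on $H^0(G(2))$, so they depend algebraically on $\varphi$. Let $Z$ be the open subset of $\widetilde S_n$ where both lie in $\Omega$.

The kernel of $B$ is $U(-2)\cap G_1=U_0(-2)$, and similarly that of $B^t$ is $U_0'(-2)$. Therefore $U$ and $U'$ lie in the same $\Omega_i$, where $n-i$ is the rank of $B$ over $k(x,y)$. Let $Z_i$ be the subset of $Z$ where $B$ has rank $n-i$. Then
$$Z=Z_0\cup Z_1\cup\cdots\cup Z_{\lfloor n/2\rfloor}.$$

\medskip\noindent{\it Claim.} $Z_i$ is non-empty for $0\leq i\leq n/2$.

\noindent{\it Proof of claim.} We take $A,B,C,E$ block diagonal. There are $n-2i$ blocks of size 1, in which $A=C=0$ and $B,E$ are general forms. There are $i$ blocks of size 2, in which
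$$B=\begin{pmatrix}x^2&xy\\xy&y^2\end{pmatrix},\quad
A=\begin{pmatrix}0&0\\g_1&g_2\end{pmatrix},\quad
C=\begin{pmatrix}0&h_1\\0&h_2\end{pmatrix},\quad
E=\begin{pmatrix}f&0\\0&0\end{pmatrix},$$
with general cubics $g_1,g_2,h_1,h_2$ and a general quartic $f$. The choices for different blocks are independent.

Up to sign, a block of size 1 contributes the factor $BE$ to $\det M$, and a block of size 2 contributes
$$f\,(xh_2-yh_1)(yg_1-xg_2),$$
a product of three general quartics. So $\det M$ has only simple roots, and at each of them the kernel of $M$ is a line. A general row $(r\ \ r')$ vanishes on none of these lines, and then $\varphi\in\cM$.

In a block of size 1, both kernels in (\ref{sym}) are spanned by $(0,1)$, with quotient $\cO(-1)$. In a block of size 2, both are spanned by $(y,-x,0,0)$ and $(0,0,1,0)$, with quotient $\cO\oplus\cO(-2)$. Hence (\ref{sym}) holds, and $U,U'\in\Omega_i$. This proves the claim.

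\medskip\noindent{\it Claim.} $Z_i$ is irreducible, of codimension $4n^2-3i^2$ in $\cM$.

\noindent{\it Proof of claim.} Fix $U,U'\in\Omega_i$. We count the triples $(A,B,C)$ such that $(B\ \ C)$ vanishes on $U(-2)$ and $(B^t\ \ A^t)$ vanishes on $U'(-2)$.

The matrix $B$ must come from a map $P_U\to P_{U'}^*$. By (\ref{P}), these maps form a space of dimension
$$i^2+4i(n-2i)+3(n-2i)^2=3n^2-8ni+5i^2.$$
Given such a $B$, to choose $C$ is to extend $B:P_U\to\cO(1)^n$ to $G/U(-2)$. By (\ref{seq}), and since $\Ext^1(\cO(-2),\cO(1))=0$, the extensions exist and form an affine space of dimension
$$\hom(\cO(-2)^i,\cO(1)^n)=4ni.$$
The same holds for $A$.

Therefore the triples form a vector bundle of rank $3n^2+5i^2$ over $\Omega_i\times\Omega_i$. Its total space is irreducible, of dimension
$$2(2n^2-i^2)+3n^2+5i^2=7n^2+3i^2.$$
Now adjoin arbitrary $E,r,r'$, and restrict to the open set where $\varphi\in\cM$. There the two kernels in (\ref{sym}) have rank $n$, so they are equal to the subbundles $U(-2)$ and $U'(-2)$. Hence this open set maps bijectively onto $Z_i$. The space of all triples $(A,B,C)$ has dimension $11n^2$, and the claim follows.

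\medskip
If $i'>i$, then $B$ has rank at most $n-i'$ on the closure of $Z_{i'}$, so this closure does not contain $Z_i$. If $i'<i$, it does not contain $Z_i$ either, since $\dim Z_{i'}<\dim Z_i$. Thus the closures of the $Z_i$'s in $Z$ are the irreducible components of $Z$. As $Z$ is open in $\widetilde S_n$, their closures in $\widetilde S_n$ are components of $\widetilde S_n$. By Lemma 2.3, they give components of $S_n$ of dimension
$$8n^2+6n-(4n^2-3i^2)=4n^2+6n+3i^2,$$
as we wanted.\fin

\st{Remark 4.4.} For $S_n$, Theorem 3.1 gives $\varepsilon^-=\varepsilon^+=2n^2$. The component with $i=0$ therefore attains the bound of Corollary 3.2, while the $i$-th component exceeds the expected dimension by $3i^2$.

\section{Refined strata: classification for at most three generators}

By Lemma 2.5, for $\tau\leq 3$ the refined strata are exactly the strata of the complete Hilbert function. We now describe their components.

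If $\tau\leq 2$, the types of all the $K_v$'s and $Q_v$'s are determined by $H$, so that $\Gr_D=\Gr_H$. Let $\tau=3$. If $a_2=a_3$, then $H$ determines the $K_v$'s, and $\Gr_D=\Gr_D^+$. If $b_1=b_2$, then $H$ determines the $Q_v$'s, and $\Gr_D=\Gr_D^-$. All these cases are covered by Theorem 3.1.

There remains the case $a_2>a_3$, $b_1<b_2$. Let $p=(p_1,p_2,p_3)$ and $q=(q_1,q_2,q_3)$ be the columns of $\varphi$, and set $\delta=a_3+b_1=\deg p_3$. The only bundles whose types are not determined by $H$ are the line bundle $\ker(p_3\ \ q_3)$ and
$$Q_{b_1}\cong\cO(\gamma)\oplus\cO(\gamma'),\qquad\gamma\leq\gamma',\qquad\gamma+\gamma'=a_1+a_2+\delta.$$
Hence $D$ is given by the two integers $\gamma$ and $e=\deg\gcd(p_3,q_3)$.

\st{Theorem 5.1.} Let $\tau=3$, $a_2>a_3$ and $b_1<b_2$.
\begin{itemize}
\item[$i)$] If $\gamma<a_2$, then $\Gr_D$ is irreducible, of codimension $\delta+1$ in $\Gr_H$.
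\item[$ii)$] If $a_2\leq\gamma<a_1$, then $\Gr_D$ has exactly
$$1+\min\{e,\ \delta-e,\ \gamma-a_2,\ \delta-\gamma+a_2\}$$
components, each of codimension $\varepsilon^++e$ in $\Gr_H$.
\item[$iii)$] If $\gamma\geq a_1$, then $\Gr_D$ is irreducible, of codimension $\varepsilon^++e$ in $\Gr_H$.
\end{itemize}

\pf Let $X$ be the set of nowhere vanishing columns $p$ with the given $\gamma$. Its elements are the cross products $p=w\times w'$, where $w$ and $w'$ are the rows of a surjection $F\to\cO(\gamma)\oplus\cO(\gamma')$. So $X$ is irreducible. We have $\deg w_i=\gamma-a_i$, $\deg w_i'=\gamma'-a_i$, and
$$p_2=w_3w_1'-w_1w_3',\qquad p_3=w_1w_2'-w_2w_1'.$$

$i)$. If $\gamma<a_2$, then $w_1=w_2=0$, whence $p_3=0$. Conversely, let $p_3=0$. Then $\cO(a_3)$ is a quotient of $Q_{b_1}$, whose summands have degree at least $a_3$. Thus $\gamma=a_3$, and $e=\deg q_3$. The stratum is therefore defined by the $\delta+1$ linear conditions $p_3=0$.

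\medskip
From now on let $\gamma\geq a_2$, so that $p_3\neq 0$ and $e\leq\delta$. Define
$$X_e=\{(p,[h])\in X\times\PP(R_e)\mid h\text{ divides }p_3\}.$$
The projection $X_e\to X$ is a base change of the multiplication map
$$\PP(R_e)\times\PP(R_{\delta-e})\to\PP(R_\delta),$$
which is finite and flat. Hence every component of $X_e$ dominates $X$ and has the same dimension as $X$.

The columns $q$ with $h\mid q_3$ form a vector bundle over $X_e$, whose fibers have codimension $e$ in the space of all columns. The columns in a fiber generate the rank 2 bundle $Q_{b_1}(b_2)$ away from the roots of $h$, and they span a non-zero subspace of it at each root. So a general $q$ in the fiber gives a nowhere vanishing section of $Q_{b_1}(b_2)$, that is, $(p\ \ q)\in\cM$. It also satisfies $\gcd(p_3,q_3)=h$.

These two conditions thus define an open subset of our vector bundle which meets every fiber. Forgetting $h$ maps this subset properly and bijectively, hence homeomorphically, onto the subset of $\cM$ corresponding to $\Gr_D$. Therefore the components of $\Gr_D$ correspond to those of $X_e$, and have codimension $e$ in $\Gr_D^+$. It remains to count the components of $X_e$, and we may do so over a dense open subset of $X$.

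\medskip
$ii)$. Here $w_1=0$, so $w_2$ and $w_3$ are coprime, and
$$p_2=w_3w_1',\qquad p_3=-w_2w_1'.$$
Put $s=\gamma-a_2$. Then $w_2$ has degree $s$ and $w_1'$ has degree $\delta-s$. For general $w$ and $w'$, the form $p_3$ has simple roots. So $h=h_1h_2$, with $h_1\mid w_2$ and $h_2\mid w_1'$, uniquely up to scalars, and $h_2=\gcd(h,p_2)$.

Fix $e_1=\deg h_1$. Parametrizing by $h_1$, $h_2$, their cofactors and the remaining entries of $w$ and $w'$, we obtain an irreducible subset of $X_e$ which dominates $X$. Different values of $e_1$ give disjoint subsets, since $e-e_1=\deg\gcd(h,p_2)$. Hence there is one component for each $e_1$ such that
$$\max\{0,e+s-\delta\}\leq e_1\leq\min\{e,s\}.$$
The number of these integers is $1+\min\{e,\delta-e,s,\delta-s\}$.

\medskip
$iii)$. Here $w_1$ and $w_2$ are coprime for general $w$. Since $\gamma\leq\gamma'$, we have $\delta\geq\deg w_1+\deg w_2$. So, for such a $w$, the linear map $w'\mapsto p_3$ is onto $R_\delta$. The triples $(w,[h],w')$ with $h\mid p_3$ then form a vector bundle over an irreducible variety of pairs $(w,[h])$. The open subset where $(w,w')$ is surjective maps to $X_e$, and its image contains the part of $X_e$ lying over a dense open subset of $X$. Hence $X_e$ is irreducible, and the proof is complete.\fin

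\section*{References}

\noindent $[Be]$ \ D. Berman: {\it Simplicity of a vector space of forms: finiteness of the number of complete Hilbert functions}, J. of Algebra, 45, 1977.

\smallskip\noindent $[BI]$ \ M. Boij and A. Iarrobino: {\it Reducible family of height three level algebras}, J. of Algebra, 321, 2009.

\smallskip\noindent $[CI]$ \ D. Cox and A. Iarrobino: {\it Strata of rational space curves}, Comput. Aided Geom. Design, 32, 2015; arXiv:1408.2816.

\smallskip\noindent $[Ia1]$ \ A. Iarrobino: {\it Ancestor ideals of vector spaces of forms, and level algebras}, J. of Algebra, 272, 530--580, 2004; arXiv:math/0307281.

\smallskip\noindent $[Ia2]$ \ A. Iarrobino: {\it Strata of vector spaces of forms in $k[x,y]$ and of rational curves in $\PP^k$}, Bull. Braz. Math. Soc., 45, 2014; arXiv:1306.1282.

\smallskip\noindent $[LL]$ \ F. Lin and T. Lysek: {\it The locally free locus of Quot schemes on $\PP^1$}, preprint, 2025; arXiv:2512.13386.

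\end{document}
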